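\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathsf{F}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\begin{center}
{\LARGE\bf Differentially algebraic entire functions with infinitely many deficient values
\footnote{Math. classification: 30D35, 34M05, 33E05, 12H05}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an entire function which satisfies an algebraic differential equation and has infinitely many Nevanlinna deficient values. The equation is autonomous and of order at most seven. Therefore, the finiteness theorems of Wittich and Mokhon'ko do not extend to arbitrary algebraic differential equations. More generally, the terms of any non-constant linear recurrence sequence are exactly the finite deficient values of some differentially algebraic entire function, and so such values can be dense in the plane. Our functions are exponential periods of an elliptic curve, and we calculate all their deficiencies.
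\end{abstract}

\section{Introduction}
In the 1920s Nevanlinna attached to a non-constant meromorphic function $f$ in the plane and to a value $a$ the deficiency
$$
\delta(a,f):=\liminf_{r\to\infty}\frac{m(r,a)}{T(r,f)},
$$
and proved that there are at most countably many deficient values, that is, values with $\delta(a,f)>0$. We use the standard notations of \cite{hay}. The first function with infinitely many deficient values was found by Gol'dberg in 1954, see \cite{go}. Entire examples are due to Fuchs and Hayman \cite{fh} in infinite order and to Arakelyan \cite{ara} in finite order, see also \cite{dra, ere87}. These functions are assembled from infinitely many freely chosen pieces.

For solutions of differential equations the known theorems point in the opposite direction. A function $f$ is called differentially algebraic if
\begin{equation}\label{ade}
Q(z,f,f',\ldots,f^{(l)})=0
\end{equation}
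for some non-zero polynomial $Q$. By a theorem of Wittich, a solution of a homogeneous linear equation, whose coefficients have characteristic $o(T(r,f))$ and in which the coefficient of $f$ is not zero, has no finite deficient value other than $0$, see \cite{ghw, lai}. A. Z. and V. D. Mokhon'ko \cite{mm74} proved that if $a\in\C$ is deficient for a transcendental meromorphic solution of (\ref{ade}), then the constant $a$ is itself a solution, see also \cite{lai, mm14}. Hence the number of deficient values is finite unless every constant solves (\ref{ade}). This covers all first order equations, where one can divide out the factor $f'$. It says nothing about the remaining equations, to which the classical example $\int_0^z\exp(-t^l)dt$ with $l$ finite deficient values belongs. To my knowledge, it has been undecided whether a differentially algebraic entire or meromorphic function can have infinitely many deficient values. The aim of this article is to show that it can.

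Let $\wp,\zeta,\sigma$ be the Weierstrass functions of the lattice $\Lambda:=\Z+i\Z$ and let
$$
K(z):=e^{\pi z^2}\sigma(z)^2,\qquad
F_\alpha(u):=e^{-\pi\alpha u}\frac{\sigma(u+\alpha)}{\sigma(u)\sigma(\alpha)},\quad \alpha\notin\Lambda .
$$
Both $K$ and $K\wp$ are entire. Since $(K'/K)'=2\pi-2\wp$, the field
$$
\F:=\C(\wp,\wp',K,K')
$$
is closed under differentiation. Its transcendence degree over $\C$ is at most three.

\begin{theo}\label{main}
Let $\alpha=\frac{i\log 2}{2\pi}$. The function
$$
f(z):=1+\frac{1}{2\pi i}\int_{i/2}^{1+i/2}e^{K(z)(\wp(s)-\wp(z))}F_\alpha(z-s)\,ds,\qquad |\Im z|<\frac12,
$$
extends to an entire function. Its derivative satisfies a homogeneous linear differential equation of order at most three with coefficients in $\F$, and
$$
Q(f,f',\ldots,f^{(7)})=0
$$
for some non-zero polynomial $Q$ with constant coefficients. The finite deficient values of $f$ are exactly the numbers $2^n,\ n\in\Z$.
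\end{theo}

The elements of $\F$ have order at most two, whereas $f$ has infinite lower order. Thus, without the condition on the coefficient of $f$, not even finiteness survives in Wittich's theorem.

The powers of two can be replaced by many other sets. By a recurrence sequence we mean a sequence $(a_n)_{n\in\Z}$ which is a finite linear combination of sequences $n^j\lambda^n$ with $j\geq 0$ an integer and $\lambda\in\C^*$.

\begin{theo}\label{main2}
The set of terms of any non-constant recurrence sequence is the set of finite deficient values of a differentially algebraic entire function. Moreover:
\begin{enumerate}
\item There is a differentially algebraic entire function whose deficient values are dense in $\C$.
\item There is a differentially algebraic entire function $g$ with infinitely many deficient values and $T(r,g)=O(e^{2\pi r}/\sqrt r)$.
\end{enumerate}
\end{theo}

The growth in the second item is that of $\exp(e^{2\pi z})$. Both theorems rest on exact asymptotic formulas. In order to state them, let $e_1:=\wp(\frac12)>0$ and
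$$
\rho(z):=e^{-\pi|z|^2}|\sigma(z)|^2,\qquad
p:=\rho\cdot(|\wp|+|\wp+e_1|+e_1),\qquad
q:=\rho\cdot(|\wp|+|\wp+e_1|-e_1).
$$
We define
$$
\tau(x):=\int_{-\infty}^{\infty}p(x+iy)e^{-2\pi y^2}dy,\qquad
\mu_n(x):=\int_{n-1/2}^{n+1/2}q(x+iy)e^{-2\pi y^2}dy,\quad n\in\Z .
$$
These functions of $x\in\R$ are continuous, strictly positive and of period one (see \S\ref{lattice}).

\begin{theo}\label{main3}
Let $(a_n)_{n\in\Z}$ be a non-constant recurrence sequence and let $W(r):=\frac{e^{2\pi r^2}}{2\pi^2r}$. There is a differentially algebraic entire function $f$ such that, for every $a\in\C$ and as $r\to\infty$,
$$
T(r,f)=\big(\tau(r)+o(1)\big)W(r),\qquad
m(r,a)=\Big(\sum_{n:\,a_n=a}\mu_n(r)+o(1)\Big)W(r).
$$
Consequently,
\begin{equation}\label{defi}
\delta(a,f)=\min_{0\leq x\leq 1}\ \frac{1}{\tau(x)}\sum_{n:\,a_n=a}\mu_n(x),
\end{equation}
which is positive if and only if $a$ is a term of the sequence.
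\end{theo}

Entire functions defined by Cauchy integrals with a prescribed jump are a classical tool, and they are the building blocks in \cite{fh}, see also \cite{hay}, Chapter 4. The new point is to place the Cauchy integral on an elliptic curve. A single closed cycle of the curve lifts to infinitely many parallel lines, and between two consecutive lines our function approaches one of the values $a_n$. Since the cycle is compact, the integral is an exponential period, and this yields the differential equation. All our examples have infinite order, and I do not know whether there is an example of finite order. I also do not claim that seven is the least possible order of the equation.

The article is organized as follows. In \S\ref{section1} we collect the facts on the elliptic curve and construct the kernels of our integrals. In \S\ref{section2} we define the function $f$ of Theorem \ref{main3} and derive its differential equation. In \S\ref{section3} we study its value distribution. There we complete the proof of Theorem \ref{main3} and deduce from it Theorem \ref{main2} and Theorem \ref{main}.

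\section{The elliptic curve}\label{section1}
This section contains the algebraic part of the construction. For Weierstrass functions we refer to \cite{ww}, Chapter 20. We write $z=x+iy$.

\subsection{The square lattice}\label{lattice}
For $\omega=1,i$ we have
\begin{equation}\label{quasi}
\zeta(z+\omega)=\zeta(z)+\pi\bar\omega,\qquad
\sigma(z+\omega)=-e^{\pi\bar\omega(z+\omega/2)}\sigma(z).
\end{equation}
Therefore, $\rho$ and $\zeta(z)-\pi\bar z$ are $\Lambda$-periodic, and
\begin{equation}\label{sizeK}
|K(z)|=\rho(z)e^{2\pi x^2},\qquad
\frac{K'(z)}{K(z)}=4\pi x+2\big(\zeta(z)-\pi\bar z\big).
\end{equation}
The double zeros of $\sigma^2$ cancel the poles of $\wp$, and so $\rho|\wp|$, $p$ and $q$ are continuous $\Lambda$-periodic functions. The functions $p$ and $q$ are invariant under $z\mapsto-\bar z$, and $p>0$ everywhere.

On the circle $(\frac i2+\R)/\Z$ the function $\wp$ is real and has exactly two critical points, both non-degenerate. They are the maximum and the minimum
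$$
\wp(s_0)=0,\quad s_0:=\frac{1+i}{2},\qquad\qquad \wp(s_1)=-e_1,\quad s_1:=\frac i2 .
$$
Since $\wp$ has degree two, the preimage of the segment $[-e_1,0]$ is the union of the lines $\Im z\in\frac12+\Z$. By the triangle inequality $q\geq0$, with equality only on these lines. This proves the assertions on $\tau$ and $\mu_n$ made in the Introduction.

\subsection{Pole order filtration}
Let $\chi\in\C[X]$ have degree $d$ and $\chi(0)\neq0$, and let $S$ be the shift $Sw(u):=w(u+i)$. We denote by $M(\chi)$ the space of meromorphic functions $w$ in $\C$ which are holomorphic outside $\Lambda$ and satisfy
$$
w(u+1)=w(u),\qquad \chi(S)w=0 .
$$
It is stable under differentiation and under multiplication by $\wp$ and $\wp'$. Let $M_N=M_N(\chi)$ be the subspace of functions with poles of order at most $N$.

\begin{prop}\label{filt}
Each $M_N$ is finite dimensional, and there is $N_0\geq1$ such that
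\begin{equation}\label{reduce}
M_{N+3}=\wp'M_N+M_{N+2},\qquad N\geq N_0 .
\end{equation}
\end{prop}
\begin{proof}
An element of $M_0$ has a Fourier expansion in the functions $e^{2\pi ilu}$, in which only the finitely many $l$ with $\chi(e^{-2\pi l})=0$ occur. For $w\in M_N$, $N\geq1$, consider the sequence whose $n$-th term is the coefficient of $(u-in)^{-N}$ in the Laurent series of $w$ at $in$. This identifies $M_N/M_{N-1}$ with a subspace $V_N$ of the $d$-dimensional space of sequences annihilated by $\chi$. Hence $M_N$ is finite dimensional. Differentiation shows that $V_N\subset V_{N+1}$, and so $V_N$ is independent of $N$ from some $N_0$ on. Multiplication by $\wp'$ sends $M_N$ to $M_{N+3}$ and multiplies the sequence by $-2$. This gives (\ref{reduce}).
\end{proof}

By periodicity and the recurrence $\chi(S)w=0$, which can be solved in both directions, each $w\in M(\chi)$ satisfies an estimate
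\begin{equation}\label{sizek}
|w(u)|\leq e^{C(1+|\Im u|)}\qquad\hbox{whenever }\ {\rm dist}(\Im u,\Z)\geq\tfrac14 .
\end{equation}

\subsection{Kernels}\label{kernels}
The function $F_\alpha$ is Kronecker's function, see \cite{weil}. From (\ref{quasi}) we get
$$
F_\alpha(u+1)=F_\alpha(u),\qquad F_\alpha(u+i)=e^{-2\pi i\alpha}F_\alpha(u).
$$
Its poles are simple and its residue at $u=in$ is $e^{-2\pi in\alpha}$.

\begin{prop}\label{kernel}
For any recurrence sequence $(a_n)$ there are $\chi$ and $k\in M_1(\chi)$ such that
\begin{equation}\label{res}
{\rm Res}_{u=in}\,k(u)=a_{n+1}-a_n,\qquad n\in\Z .
\end{equation}
\end{prop}
\begin{proof}
The right hand side is a recurrence sequence, and $M_1(\chi_1)+M_1(\chi_2)\subset M_1(\chi_1\chi_2)$. So it is enough to realize the residues $n^j\lambda^n$. Choose $\alpha_0$ with $e^{-2\pi i\alpha_0}=\lambda$. As a function of $\alpha$, $F_\alpha$ has at most a simple pole at $\alpha_0$, and we write
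$$
F_\alpha(u)=\sum_{j\geq-1}k_j(u)(\alpha-\alpha_0)^j .
$$
Each $k_j$ has period one and $\sigma k_j$ is entire. For $j\geq0$ the residue of $k_j$ at $in$ is $\lambda^n(-2\pi in)^j/j!$. Finally,
$(S-\lambda)^{j+2}F_\alpha=(e^{-2\pi i\alpha}-\lambda)^{j+2}F_\alpha$
vanishes at $\alpha_0$ to order at least $j+1$, and so $(S-\lambda)^{j+2}k_j=0$.
\end{proof}

We call any such $k$ a kernel of the sequence. The function $F_\alpha$ of Theorem \ref{main} is a kernel of $a_n=2^n$, with $\chi=X-2$.

\section{Periods}\label{section2}
From now on we fix a non-constant recurrence sequence $(a_n)$ and a kernel $k\in M_1(\chi)$ of it. Note that $k\neq0$. In this section we attach to these data an entire function and prove that it is differentially algebraic.

\subsection{A period with a moving pole}
Let $t\in\C\setminus\Lambda$ and $\kappa\in\C$. Choose $0<\beta<1$ with $\Im t\notin\beta+\Z$, let $n$ be the integer with $n-1+\beta<\Im t<n+\beta$, and put
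\begin{equation}\label{Phi}
\Phi(t,\kappa):=a_n+\frac{1}{2\pi i}\int_{i\beta}^{1+i\beta}e^{\kappa(\wp(s)-\wp(t))}k(t-s)\,ds .
\end{equation}

\begin{prop}
The number $\Phi(t,\kappa)$ does not depend on $\beta$. Hence $\Phi$ is holomorphic in $(\C\setminus\Lambda)\times\C$.
\end{prop}
\begin{proof}
The integrand has period one in $s$. On the cylinder $\{0<\Im s<1\}/\Z$ it has at most one pole, namely $s=t-il$, where $l$ is an integer with $0<\Im t-l<1$. The exponential factor is equal to $1$ at this point, and so by (\ref{res}) the residue is $a_l-a_{l+1}$. Let $\beta_1<\beta_2$. If $\Im t-l$ does not lie between them for any integer $l$, then neither $n$ nor the integral changes. If $\beta_1<\Im t-l<\beta_2$, then $n=l+1$ for $\beta_1$ and $n=l$ for $\beta_2$. By the residue theorem the difference of the two values of (\ref{Phi}) is $(a_{l+1}-a_l)+(a_l-a_{l+1})=0$.
\end{proof}

\subsection{The entire function}\label{entire}
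We define
$$
f(z):=\Phi(z,K(z)).
$$
The exponent in (\ref{Phi}) becomes $K(z)\wp(s)-K(z)\wp(z)$, which is entire in $z$. Taking $\beta=\frac12$ near the points of $\Lambda$, we see that $f$ is entire.

For each $z$ one of the choices $\beta=\frac14,\frac34$ satisfies ${\rm dist}(y,\beta+\Z)\geq\frac14$. The function $\wp$ is bounded on the two corresponding lines, $|a_n|$ grows at most exponentially in $|n|$, and $|K|+|K\wp|=O(e^{2\pi x^2})$ by (\ref{sizeK}). Together with (\ref{sizek}) this gives
\begin{equation}\label{crude}
\log^+|f(z)|\leq C\,(e^{2\pi x^2}+|y|),\qquad z\in\C .
\end{equation}

\subsection{Gauss-Manin connection}
Let $\chi^*(X):=X^d\chi(1/X)$. For $w\in M(\chi^*)$ consider the entire function
$$
P(w,\kappa):=\frac{1}{2\pi i}\int_{i/2}^{1+i/2}e^{\kappa\wp(s)}w(s)\,ds .
$$
These are periods of an irregular connection on the punctured elliptic curve, as in \cite{be}. We need only the two standard rules
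\begin{equation}\label{GM}
\frac{\partial}{\partial\kappa}P(w,\kappa)=P(\wp w,\kappa),\qquad
\kappa P(\wp'w,\kappa)=-P(w',\kappa).
\end{equation}
The second one is integration by parts along a closed cycle. Together with (\ref{reduce}), it allows us to lower the pole order of $w$ until it is at most $N_0+2$. Therefore, all the functions $P(w,\kappa)$ span a $\C(\kappa)$-vector space of dimension at most $\dim M_{N_0+2}(\chi^*)$, where $N_0$ is the number attached to $\chi^*$.

\subsection{The differential equation}\label{ode}
Let $U$ be the $\F$-vector space spanned by the meromorphic functions
$$
v(z)\,e^{-K(z)\wp(z)}P(w,K(z)),\qquad v\in M(\chi),\ w\in M(\chi^*).
$$
By Proposition \ref{filt}, $M(\chi)$ is a finitely generated $\C[\wp']$-module. Hence $U$ is finite dimensional, and in fact
\begin{equation}\label{dimU}
\dim_\F U\leq \dim_\F\big(\F\cdot M(\chi)\big)\cdot\dim M_{N_0+2}(\chi^*).
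\end{equation}
The first rule in (\ref{GM}) shows that $U$ is stable under $\frac{d}{dz}$.

\begin{prop}\label{inU}
We have $f'\in U$.
\end{prop}
\begin{proof}
It is enough to work in the strip $|\Im z|<\frac12$, with $z\notin\Lambda$ and $\beta=\frac12$. We differentiate under the integral sign. In the term containing $k'(z-s)=-\frac{\partial}{\partial s}k(z-s)$ we integrate by parts. The result is
$$
f'(z)=e^{-K(z)\wp(z)}P(w_z,K(z)),
$$
where
$$
w_z(s):=\Big(K'(z)\big(\wp(s)-\wp(z)\big)+K(z)\big(\wp'(s)-\wp'(z)\big)\Big)k(z-s).
$$
As a function of $s$, the first factor is elliptic and vanishes on $z+\Lambda$. It thus cancels the simple poles of $k(z-s)$. The second factor has period one and is annihilated by $\chi^*(S)$. We conclude that $w_z\in M_3(\chi^*)$.

Write $w_z=\sum_jc_j(z)w_j$ in a fixed basis $(w_j)$ of $M_3(\chi^*)$. The Laurent coefficients at $s=0$ separate the elements of this finite dimensional space, and so they span its dual. Hence each $c_j(z)$ is a finite linear combination, with constant coefficients, of Laurent coefficients of $w_z$ at $s=0$. These in turn are finite $\F$-linear combinations of $k(z),k'(z),k''(z),\ldots$, which belong to $M(\chi)$. Thus $c_j\in\F\cdot M(\chi)$ and $f'\in U$.
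\end{proof}

Let $D:=\dim_\F U$. The functions $f',\ldots,f^{(D+1)}$ lie in $U$, and so $f'$ satisfies a homogeneous linear equation of order at most $D$ over $\F$. The field $\F(f,f',f'',\ldots)$ has therefore transcendence degree at most $3+(D+1)$ over $\C$. It follows that
\begin{equation}\label{order}
f,f',\ldots,f^{(D+4)}\ \hbox{ are algebraically dependent over }\C .
\end{equation}

\subsection{Asymptotics of the period}
For $t\notin\Lambda$ we put
$$
H(t,\kappa):=\max_{-e_1\leq c\leq0}\Re\big(\kappa(c-\wp(t))\big),\qquad H^\pm:=\max(\pm H,0).
$$
These functions are positively homogeneous of degree one in $\kappa$. If $\Im t$ stays in a compact subset of $(n-\frac12,n+\frac12)$, then (\ref{Phi}) with $\beta=\frac12$ gives
\begin{equation}\label{upper}
\log|\Phi(t,\kappa)-a_n|\leq H(t,\kappa)+O(1).
\end{equation}
This estimate is almost always sharp.

\begin{prop}\label{laplace}
Let $t\notin\Lambda$, $|\Im t-n|<\frac12$ and $k(t-s_0)k(t-s_1)\neq0$. If $t_j\to t$, $|\kappa_j|\to\infty$ and $\kappa_j/|\kappa_j|\to\omega$ with $\Re\omega\neq0$, then
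$$
\frac{1}{|\kappa_j|}\log|\Phi(t_j,\kappa_j)-a_n|\longrightarrow H(t,\omega).
$$
\end{prop}
\begin{proof}
This is Laplace's method. Let $\Re\omega>0$. For real $v$ we have $\wp(s_0+v)=-bv^2+O(v^4)$ with $b>0$, and $\wp(s_0+v)\leq-b'v^2$ on $|v|\leq\frac12$ for some $b'>0$. We substitute $s=s_0+v|\kappa_j|^{-1/2}$ and use dominated convergence:
$$
|\kappa_j|^{1/2}\int_{i/2}^{1+i/2}e^{\kappa_j\wp(s)}k(t_j-s)\,ds\longrightarrow
k(t-s_0)\int_{-\infty}^\infty e^{-\omega bv^2}dv\neq0 .
$$
Hence the required limit is $-\Re(\omega\wp(t))=H(t,\omega)$. For $\Re\omega<0$ we apply the same argument to $\wp+e_1$ at the point $s_1$.
\end{proof}

We also need the mean values of $H$ and $H^\pm$ on the circle $|\kappa|=1$, which we denote by $\langle\,\cdot\,\rangle$. By Cauchy's formula, the mean value of the support function of a compact convex set is its perimeter divided by $2\pi$, where the length of a segment is counted twice. For $H$ the set is the segment with end points $-\wp(t)$ and $-\wp(t)-e_1$. For $H^+$ it is the convex hull of this segment and $0$. Since $H^-=H^+-H$, we obtain
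\begin{equation}\label{means}
\rho\,\langle H^+\rangle=\frac{p}{2\pi},\qquad
\rho\,\langle H\rangle=\frac{p-q}{2\pi},\qquad
\rho\,\langle H^-\rangle=\frac{q}{2\pi}.
\end{equation}

\section{Value distribution}\label{section3}
In this section we bound $T(r,f)$ from above, and $m(r,a)$ and $N(r,a)$ from below. The first main theorem will force all three bounds to be exact. We fix $a\in\C$ and write $\mu:=\sum_{n:\,a_n=a}\mu_n$. This series converges uniformly, and so $\mu$, like $\tau$, is continuous and of period one. Therefore, it is enough to prove the asymptotic formulas of Theorem \ref{main3} when $r\to\infty$ along a sequence which converges modulo $\Z$ to some $x_0$. We assume this from now on.

\subsection{Large circles}
We parametrize the right and the left half of the circle $z=re^{i\vartheta}$ by
$$
z_y:=\pm\sqrt{r^2-y^2}+iy,\qquad |y|<r .
$$
We have $|d\vartheta|\geq dy/r$, and by (\ref{sizeK})
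\begin{equation}\label{gauss}
|K(z_y)|=e^{2\pi r^2}e^{-2\pi y^2}\rho(z_y).
\end{equation}
The Gaussian factor in this equality is the reason why each horizontal strip carries a fixed proportion of $T(r,f)$. Uniformly for bounded $y$, we have $|d\vartheta|=(1+o(1))dy/r$, and $z_y$ converges modulo $\Z$ to $t_y:=\pm x_0+iy$.

Let $J$ be a compact interval which does not meet $\frac12\Z$. For $y\in J$ the point $z_y$ stays away from $\Lambda$, and the second equality in (\ref{sizeK}) gives
$$
\frac{d}{dy}\arg K(z_y)=\pm4\pi r+O(1).
$$
We cut $J$ into intervals of length $\frac{1}{2r}$ and a shorter remainder. On each of these intervals $\arg K(z_y)$ differs by $O(1/r)$ from a linear function which makes exactly one turn. By uniform continuity, the integral over $J$ of a continuous function of $y$ and $K(z_y)/|K(z_y)|$ tends to the integral of its mean value in the second variable. Using (\ref{means}), (\ref{gauss}) and the symmetry of $p$ and $q$, we get
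\begin{equation}\label{average}
\begin{aligned}
\frac{1}{2\pi}\int_{\Im z\in J}H^+(z,K(z))\,d\vartheta&=W(r)\Big(\int_Jp(x_0+iy)e^{-2\pi y^2}dy+o(1)\Big),\\
\frac{1}{2\pi}\int_{\Im z\in J}H^-(z,K(z))\,d\vartheta&=W(r)\Big(\int_Jq(x_0+iy)e^{-2\pi y^2}dy+o(1)\Big).
\end{aligned}
\end{equation}
The integrals on the left are taken over both arcs of $|z|=r$ on which $\Im z\in J$.

\subsection{The characteristic function}
Let $L\geq 1$ be large and $\epsilon>0$ be small. The set of $y$ with $|y|\leq L$ and ${\rm dist}(y,\frac12\Z)\geq\epsilon$ is a finite union of intervals $J$ as above. On the corresponding arcs $\log^+|f|\leq H^+(z,K(z))+O(1)$ by (\ref{upper}). By (\ref{average}) their contribution to $T(r,f)$ is at most $(\tau(x_0)+o(1))W(r)$.

On the rest of the circle we use (\ref{crude}), that is, $\log^+|f|\leq Ce^{2\pi r^2}e^{-2\pi y^2}+Cr$. The term $Cr$ is $o(W(r))$. The other term contributes $O(L\epsilon)W(r)$ on the remaining arcs with $|y|\leq L$. It contributes $O(e^{-\pi L^2})W(r)$ on the arcs with $|y|\geq L$, because
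$$
\int_{r|\sin\vartheta|\geq L}e^{-2\pi r^2\sin^2\vartheta}d\vartheta\leq
e^{-\pi L^2}\int_0^{2\pi}e^{-\pi r^2\sin^2\vartheta}d\vartheta=O(e^{-\pi L^2}/r).
$$
Letting first $r\to\infty$, then $\epsilon\to0$ and then $L\to\infty$, we conclude that
\begin{equation}\label{boundT}
\limsup\frac{T(r,f)}{W(r)}\leq\tau(x_0).
\end{equation}

\subsection{The proximity function}
Assume that $a_n=a$ and $J\subset(n-\frac12,n+\frac12)$. On the arcs $\Im z\in J$ the estimate (\ref{upper}) gives
$$
\log^+\frac{1}{|f(z)-a|}\geq H^-(z,K(z))-O(1).
$$
We apply (\ref{average}) to finite unions of disjoint intervals of this kind. Taking the supremum over such unions, we obtain
\begin{equation}\label{boundm}
\liminf\frac{m(r,a)}{W(r)}\geq\mu(x_0).
\end{equation}

\subsection{A local limit}\label{local}
Fix one half of the circle and a number $y\notin\frac12\Z$ with $k(t_y-s_0)k(t_y-s_1)\neq0$. This excludes only countably many $y$. Let $n$ be the integer nearest to $y$. We put $G:=H$ if $a_n=a$ and $G:=H^+$ otherwise. We look at $f$ near $z_y$ in the coordinate $\xi$ given by
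$$
z=z_y\exp\Big(\frac{\xi}{4\pi r^2}\Big),\qquad\hbox{and we put}\qquad
u_r(\xi):=\frac{\log|f(z)-a|}{|K(z_y)|}.
$$
For bounded $\xi$ we have $z-z_y=O(1/r)$, and by (\ref{sizeK}) we have $zK'(z)/K(z)=4\pi r^2+O(r)$. Hence
$$
K(z)=K(z_y)e^{\xi}(1+O(1/r)).
$$
Consider a subsequence along which $K(z_y)/|K(z_y)|$ converges to some $\omega$. Since $\Phi$ has period one in $t$, Proposition \ref{laplace} shows that
$$
\frac{\log|f(z)-a_n|}{|K(z_y)|}\longrightarrow H(t_y,\omega e^\xi)\qquad\hbox{whenever }\Re(\omega e^\xi)\neq0 .
$$
As $\wp(t_y)\neq0,-e_1$, the function $H(t_y,\cdot)$ vanishes only on finitely many rays. In particular, $f$ is not constant. Where the limit is positive $f-a_n$ is exponentially large, and where it is negative $f-a_n$ tends to zero. In both cases, $a=a_n$ and $a\neq a_n$, we conclude that
\begin{equation}\label{limit}
u_r(\xi)\longrightarrow G(t_y,\omega e^\xi)
\end{equation}
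for almost all $\xi$.

The functions $u_r$ are subharmonic and, by (\ref{upper}), uniformly bounded above on compact sets. Such a sequence either tends to $-\infty$ uniformly on compact sets or has a subsequence converging in $L^1_{\rm loc}$, see \cite{hor}, Theorem 4.1.9. Applying this to arbitrary subsequences, we see that (\ref{limit}) holds in $L^1_{\rm loc}(\C)$.

\subsection{The counting function}
We choose smooth non-negative functions $\varphi_1,\varphi_2$ on $\R$ with compact support such that
$$
\varphi_1(s)\leq\max(-s,0),\qquad \sum_{l\in\Z}\varphi_2(v+2\pi l)=\frac1{2\pi}.
$$
We put $\varphi(s+iv):=\varphi_1(s)\varphi_2(v)$ and $I:=\int e^s\varphi_1(s)ds$. Note that $\int\varphi_2=1$, and that $I$ can be made arbitrarily close to $\int_{-\infty}^0(-s)e^sds=1$.

Let $\nu_r(\vartheta)$ be the sum of the numbers $\varphi(\xi)$ over all solutions $\xi$ of
$$
f\Big(r\exp\Big(i\vartheta+\frac{\xi}{4\pi r^2}\Big)\Big)=a,
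$$
counted with multiplicity. We integrate in $\vartheta$ and get, for $r\geq1$,
\begin{equation}\label{fubini}
\int_0^{2\pi}\nu_r(\vartheta)\,d\vartheta=
\frac{1}{4\pi r^2}\sum_{f(z)=a,\ z\neq0}\varphi_1\Big(4\pi r^2\log\frac{|z|}{r}\Big)\leq N(r,a).
\end{equation}
Now let $y$ be as in \S\ref{local}. Since $\frac1{2\pi}\Delta\log|f-a|$ is the counting measure of the $a$-points, the $L^1_{\rm loc}$ convergence in (\ref{limit}) gives
$$
\frac{\nu_r(\arg z_y)}{|K(z_y)|}=\frac1{2\pi}\int u_r\,\Delta\varphi\ \longrightarrow\
\frac1{2\pi}\iint e^sG(t_y,\omega e^{iv})\big(\varphi_1''(s)\varphi_2(v)+\varphi_1(s)\varphi_2''(v)\big)\,ds\,dv .
$$
The integral of a $2\pi$-periodic function against $\varphi_2$ is its mean value, and its integral against $\varphi_2''$ is zero. Moreover, $\int e^s\varphi_1''=I$. Thus the limit is $\frac{I}{2\pi}\langle G(t_y,\cdot)\rangle$. It does not depend on $\omega$, and so the convergence holds without passing to a subsequence. By (\ref{means}) and (\ref{gauss}),
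$$
e^{-2\pi r^2}\nu_r(\arg z_y)\longrightarrow\frac{I\,e^{-2\pi y^2}}{4\pi^2}\cdot
\begin{cases}
(p-q)(x_0+iy)&\hbox{if }a_n=a,\\
p(x_0+iy)&\hbox{if }a_n\neq a .
\end{cases}
$$
This holds for almost all $y$ and for both halves of the circle. We insert it in (\ref{fubini}), use $|d\vartheta|\geq dy/r$ and Fatou's lemma, and then let $I$ tend to $1$. The result is
\begin{equation}\label{boundN}
\liminf\frac{N(r,a)}{W(r)}\geq\tau(x_0)-\mu(x_0).
\end{equation}

\subsection{Calculating deficiencies}
By the first main theorem, $m(r,a)+N(r,a)=T(r,f)+O(1)$. Comparing (\ref{boundT}), (\ref{boundm}) and (\ref{boundN}), we get
$$
\frac{T(r,f)}{W(r)}\to\tau(x_0),\qquad \frac{m(r,a)}{W(r)}\to\mu(x_0).
$$
These are the asymptotic formulas of Theorem \ref{main3}. They imply (\ref{defi}), because $\mu/\tau$ is continuous and periodic. The function $f$ is differentially algebraic by (\ref{order}). This proves Theorem \ref{main3}, for every choice of the kernel, and with it the first assertion of Theorem \ref{main2}.

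\subsection{Particular sequences}
For the first item of Theorem \ref{main2} we consider the recurrence sequences
$$
a_n=n(\lambda_1^n-1)+in(\lambda_2^n-1),\qquad |\lambda_1|=|\lambda_2|=1 .
$$
Let $B$ be an open disc with center $u+iv$. The set of pairs $(\lambda_1,\lambda_2)$ for which some $a_n$ lies in $B$ is open in the torus. For all large $n$ it contains all solutions of $\lambda_1^n=e^{iv/n}$, $\lambda_2^n=e^{-iu/n}$, and so it is dense. By Baire's theorem there is a pair for which the sequence meets every disc with rational center and radius. The corresponding function has a dense set of deficient values.

For the second item let $f$ be the function attached to $a_n=2^n$ and $k=F_\alpha$. The function $k(-u-i)$ is a kernel of the sequence $2^{-n}$. Since $K$ and $\wp$ are even, the substitution $s\mapsto 1+i-s$ in (\ref{Phi}), with $\beta=\frac12$, shows that the function attached to this kernel is $f(-z)$. Hence $f(z)+f(-z)$ is attached to the sequence $2^n+2^{-n}$. We write it as $g(z^2)$ with $g$ entire. Then $g$ is differentially algebraic, because its derivatives evaluated at $z^2$ lie in the field generated over $\C(z)$ by the derivatives of $g(z^2)$. The characteristic and proximity functions of $g$ at $r^2$ are those of $g(z^2)$ at $r$. Therefore, every $2^n+2^{-n}$ is deficient for $g$, and $T(r,g)=O(W(\sqrt r))=O(e^{2\pi r}/\sqrt r)$. This completes the proof of Theorem \ref{main2}.

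The function $f$ of the last paragraph is the one in Theorem \ref{main}, and it remains to bound the order of its equations. Here $\chi=X-2$ and $\chi^*=1-2X$. The quotient of two non-zero elements of $M(\chi)$ is elliptic, and so $\F\cdot M(\chi)$ has dimension one. The space $M_1(\chi^*)$ contains $F_\alpha(-u)$, which has a pole. Hence all the spaces $V_N$ in the proof of Proposition \ref{filt} have dimension one, and we can take $N_0=1$. We also have $M_0(\chi^*)=0$, because $e^{-2\pi l}\neq\frac12$ for $l\in\Z$. Thus $\dim M_3(\chi^*)=3$, and (\ref{dimU}) gives $D\leq3$. By \S\ref{ode}, $f'$ satisfies a homogeneous linear equation of order at most three over $\F$, and $f,f',\ldots,f^{(7)}$ are algebraically dependent over $\C$. This proves Theorem \ref{main}.

\end{document}
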